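\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\allowdisplaybreaks

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\SCDer}{SCDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\EA}{EA}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
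\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cyc}{\sum\nolimits_{\rm cyc}}
\newcommand{\Oc}{\Omega^2_{\rm c}}
\newcommand{\On}{\Omega^2_{\rm nc}}

\begin{document}

\title{Lifting automorphisms from the centreless core of an EALA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which automorphisms of the centreless core $L$ of an extended
affine Lie algebra $E$ lift to $E$, for every $E$ over every field of
characteristic $0$. In particular, if $L=\lsl_\ell(Q)$ for a quantum torus
$Q$, then conjugation by any element of $\GL_\ell(Q)$ lifts. We also find the
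automorphisms of $L$ that lift to all such $E$, and we decide when the lifts
can be chosen to form a group action.
\end{abstract}

\maketitle

\section*{Introduction}

This paper solves the following problem for extended affine Lie algebras
(EALAs) over a field $k$ of characteristic $0$.

\smallskip
{\bf Lifting Problem.} {\it Let $E$ be an EALA with core $E_c$ and centreless
core $E_{cc}=E_c/Z(E_c)$. Which automorphisms of $E_{cc}$ are induced by
automorphisms of $E$?}
\smallskip

By a theorem of Neher \cite{N2}, every EALA has the form
\[ E=\EA(L,D,\tau)=L\oplus C\oplus D .\]
Here $L=E_{cc}$ is a centreless Lie torus, graded by a lattice $\La$ whose
rank $n$ is the nullity of $E$. Its centroid is the group algebra
$R=\bigoplus_{\xi\in\Xi}kt^\xi$ of a subgroup $\Xi\subset\La$. The Lie algebra
$D$ is spanned by derivations of the form $t^\xi\pa_\theta$, where
$\pa_\theta$ lies in the $n$-dimensional space $\cD$ of degree derivations of
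$L$. Finally, $C$ is the graded dual of $D$ and $\tau\colon D\times D\to C$ is
a $2$-cocycle. Details are recalled in \S\ref{sec:review}.

The Lifting Problem arose in the proof that the Cartan subalgebras of an EALA
are conjugate. That proof establishes conjugacy in $L$ and then lifts the
conjugating automorphism to $E$. It distinguishes two cases.

(i) $L$ is {\em fgc}, that is, finitely generated over its centroid. For
algebraically closed $k$, conjugacy in $L$ is due to Chernousov, Gille and
Pianzola \cite{CGP}. Chernousov, Neher, Pianzola and Yahorau \cite{CNPY} then
lifted the $R$-linear automorphisms of $L$.

(ii) $L$ is not fgc, so that $L=\lsl_\ell(Q)$ for a quantum torus $Q$, at least
over the algebraic closure of $k$. Chernousov, Neher and Pianzola proved in
\cite{CNP1} that conjugacy in $L$ is achieved by an automorphism $\Int(g)$,
$g\in\GL_\ell(Q)$. The Main Theorem of their paper \cite{CNP2} says that $g$
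can be chosen so that $\Int(g)$ lifts. They lift $\Int(g)$ for stably
elementary $g$, and they point out that their result does not cover all $g$.

Two further results are close to our subject. Allison and Faulkner
\cite[\S6]{AF} showed that isotopic Lie tori give isomorphic families of
EALAs. Krylyuk \cite{Kr} studied automorphisms and isomorphisms of EALAs over
quantum tori and showed that the isomorphism class can depend on $\tau$.

To state our answer, put $\La_\QQ=\La\otimes\QQ$. We will see that, modulo
inner derivations, every $f\in\Aut(L)$ acts on $\cD=\Hom(\La,k)$ through an
element $\rho(f)\in\GL(\La_\QQ)$ stabilizing $\Xi$. This defines a
homomorphism $\rho$, and we put
\[ G=\ker\rho\subset \Aut(L). \]
Any $w\in\GL(\La_\QQ)$ with $w\Xi=\Xi$ acts on the pairs $(D,\tau)$ through
$t^\xi\pa_\theta\mapsto t^{w\xi}\pa_{\theta\circ w^{-1}}$. Let $\Gamma_E$ be
the group of those $w$ which stabilize $D$ and the class of $\tau$ in
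$H^2(D,C)$.

\smallskip
{\bf Main Theorem.} {\it Let $L$ be a centreless Lie torus over a field $k$ of
characteristic $0$, and let $E=\EA(L,D,\tau)$.
\begin{enumerate}
\item[\rm(a)] An automorphism $f$ of $L$ lifts to $E$ if and only if
$\rho(f)\in\Gamma_E$. There is an exact sequence
\[ 0\longrightarrow Z^1(D,C)\longrightarrow\Aut(E)\longrightarrow
   \rho^{-1}(\Gamma_E)\longrightarrow 1 .\]
\item[\rm(b)] Every element of $G$ lifts to $E$. In particular, if $Q$ is any
quantum torus and $\ell\ge2$, then for every $g\in\GL_\ell(Q)$ the automorphism
$\Int(g)$ lifts to every EALA with centreless core $\lsl_\ell(Q)$.
\item[\rm(c)] There is a central extension $\widehat G$ of $G$ by
$\bigwedge^2(\La\otimes k)$, independent of $(D,\tau)$, which acts on $E$ by
isometric automorphisms lifting the action of $G$.
\item[\rm(d)] The sequence in {\rm(a)} splits over $G$ if and only if
\begin{equation*}\tag{$*$}
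 t^\xi\pa_\theta\in D \text{ and } t^{-\xi}\pa_{\theta'}\in D
 \quad\Longrightarrow\quad \theta,\theta'\text{ are linearly dependent.}
\end{equation*}
If $D\supset\cD$, the whole sequence splits if and only if $n\le1$.
\end{enumerate}}
\smallskip

Part (b) is sharp. If $n\ge2$, $k\neq\QQ$ and $R\ne k$, the elements of $G$ are
the only automorphisms that lift to every $\EA(L,D,\tau)$.
Proposition~\ref{universal} settles the remaining cases as well. At the other
extreme, (a) shows that all of $\Aut(L)$ lifts when $\tau=0$ and $D$ is $\cD$
or the algebra of all skew-centroidal derivations.

The proof attaches to $f\in\Aut(L)$ a differential $3$-form $\omega_f$, and to
each primitive of $\omega_f$ an explicit lift. The computation of $K_1$ of a
quantum torus in \cite{CNP2} shows that primitives exist. An argument with
$K_2$ shows that they can be chosen compatibly with products, up to constant
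$2$-forms. Several of the tools are algebraic versions of known constructions.
In nullity $1$ the formula for the lift is that of the adjoint action of a loop
group \cite[\S4.3]{PS}. The form $\omega_f$ is a Wess--Zumino form, and
\eqref{PW} is the Polyakov--Wiegmann identity \cite{PW}. The group $\cG$ in
\S\ref{sec:mat} follows Mickelsson's construction \cite{Mi}, and the link
between such extensions and $K_2$ goes back to Bloch \cite{Bl}. The commutators
used for (d) are of the kind that occur in Saito's hyperbolic extensions of
Weyl groups \cite{Sa}.

\begin{remark}
We use the classification of non-fgc Lie tori only over the algebraic closure
$\bar k$, and we descend to $k$ by a linear argument. Forms of $\lsl_\ell(Q)$
are therefore included. In the fgc case no conjugacy theorem is used.
\end{remark}

{\em Notation.} Algebras and their automorphisms are over $k$. We write
$\IDer(L)$ for the inner derivations of $L$, $\Int(g)(x)=gxg^{-1}$, and
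$(g,h)=ghg^{-1}h^{-1}$ for a group commutator. The symbol $\cyc$ denotes the sum
over the cyclic permutations of the indices $1,2,3$.

\section{Isomorphisms of interlaced extensions}\label{sec:ie}

We work with the interlaced extensions of \cite[1.2]{CNP2} that carry an
invariant form. The form reduces the conditions of \cite[Lemma~1.3]{CNP2} to a
single equation.

\subsection{The setting}\label{setting}
Let $L$ be a centreless Lie algebra with an invariant symmetric bilinear form
$\beta$. Suppose we are given
\begin{enumerate}
\item[(i)] a subalgebra $D\subset\Der(L)$ of $\beta$-skew derivations with
$D\cap\IDer(L)=0$;
\item[(ii)] a submodule $C\subset D^*$, for the action
$(d\cdot c)(d')=c([d',d])$, containing the linear forms
$\sigma(l_1,l_2)\colon d\mapsto\beta(dl_1,l_2)$ for $l_1,l_2\in L$;
\item[(iii)] a $2$-cocycle $\tau\colon D\times D\to C$ such that
$\tau(d_1,d_2)(d_3)$ is alternating in $d_1,d_2,d_3$.
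\end{enumerate}
Then $E=L\oplus C\oplus D$ is a Lie algebra with
\begin{gather*}
 [l_1,l_2]_E=[l_1,l_2]+\sigma(l_1,l_2),\qquad
 [d_1,d_2]_E=[d_1,d_2]+\tau(d_1,d_2),\\
 [d,l]_E=dl,\qquad [d,c]_E=d\cdot c,\qquad [L\oplus C,C]_E=0 .
\end{gather*}
It has the invariant symmetric form
\[ (l_1+c_1+d_1\mid l_2+c_2+d_2)=\beta(l_1,l_2)+c_1(d_2)+c_2(d_1). \]
Up to permutation of the arguments, the nonzero components of the alternating
form $\langle x,y,z\rangle=([x,y]_E\mid z)$ are
\begin{equation}\label{tri}
\begin{aligned}
 \langle l_1,l_2,l_3\rangle&=\beta([l_1,l_2],l_3),&
 \langle d,l_1,l_2\rangle&=\beta(dl_1,l_2),\\
 \langle d_1,d_2,c\rangle&=c([d_1,d_2]),&
 \langle d_1,d_2,d_3\rangle&=\tau(d_1,d_2)(d_3).
\end{aligned}
\end{equation}
The ideal $E_c=L\oplus C$ has centre $C$, and the action of $E$ on $E_c/C=L$
identifies $E/C$ with $\IDer(L)\oplus D\subset\Der(L)$.

Let $E'$ be built in the same way from $(L,\beta)$ and $(D',C',\tau')$. A {\em
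lift\/} of $f\in\Aut(L)$ is an isomorphism $E\to E'$ that maps $E_c$ onto $E'_c$
and induces $f$ on $L$. A lift intertwines the actions on $L$, so it induces
conjugation by $f$ from $E/C$ to $E'/C'$. In particular, if $f$ has a lift then
\begin{equation}\label{necessary}
 f\,\big(\IDer(L)\oplus D\big)\,f^{-1}=\IDer(L)\oplus D'.
\end{equation}

\begin{lemma}\label{kernel}
Assume that $D'=D$, $C'=C$ and that $E_c$ is perfect. The lifts $E\to E'$ of
the identity are the maps $\Phi_\varphi(l+c+d)=l+c+\varphi(d)+d$, where
$\varphi\colon D\to C$ is linear and
\[ (\tau-\tau')(d_1,d_2)=d_1\cdot\varphi(d_2)-d_2\cdot\varphi(d_1)
   -\varphi([d_1,d_2]). \]
\end{lemma}

\begin{proof}
A lift $\Phi$ of the identity is the identity modulo $C$. As $C$ is central in
$E_c$, it fixes $[E_c,E_c]=E_c$ pointwise, so $\Phi=\Phi_\varphi$ for some
$\varphi$. Any $\Phi_\varphi$ respects the brackets with one argument in $E_c$.
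It respects $[d_1,d_2]_E$ exactly when the stated equation holds.
\end{proof}

For $\tau=\tau'$ this identifies the group of lifts of the identity with
$Z^1(D,C)$; compare \cite[\S3]{CNPY}.

\subsection{Candidates for a lift}\label{cand}
Let $f\in\Aut(L)$ satisfy \eqref{necessary}. There are then a unique Lie algebra
isomorphism $D\to D'$, $d\mapsto{}^fd$, and a unique linear map
$\eta=\eta_f\colon D'\to L$ with
\begin{equation}\label{eta}
 fdf^{-1}={}^fd+\ad\eta({}^fd)\qquad(d\in D).
\end{equation}
Since $e\mapsto e+\ad\eta(e)$ is a homomorphism on $D'$, we have
\begin{equation}\label{MC}
 \eta([e_1,e_2])=e_1\eta(e_2)-e_2\eta(e_1)+[\eta(e_1),\eta(e_2)] .
\end{equation}
A left superscript $f$ will always denote transport of structure by $f$ on $L$
and by $d\mapsto{}^fd$ on $D$. We call $f$ {\em adapted\/} to $(E,E')$ if in
addition $f$ preserves $\beta$, ${}^fC=C'$, ${}^f\tau=\tau'$, and
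$\beta(l,\eta(\cdot))\in C'$ for all $l\in L$.

Let $f$ be adapted, and let $B$ be an alternating bilinear form on $D'$ with
$B(e,\cdot)\in C'$ for all $e\in D'$. Writing $e={}^fd$, define
$F_{f,B}\colon E\to E'$ by
\begin{equation}\label{F}
\begin{split}
 F_{f,B}(l+c+d)={}&\big(f(l)+\eta(e)\big)\\
 &+\Big({}^fc-\beta\big(f(l)+\tfrac12\eta(e),\,\eta(\cdot)\big)+B(e,\cdot)\Big)+e .
\end{split}
\end{equation}
The three summands lie in $L$, $C'$ and $D'$.

\begin{proposition}\label{lift}
The map $F_{f,B}$ is a bijective isometry. It is a lift of $f$ if and only if
\[ \cyc B(e_1,[e_2,e_3])=\tfrac12\,\beta\big([\eta(e_1),\eta(e_2)],\eta(e_3)\big)
   \qquad(e_i\in D'). \]
\end{proposition}

\begin{proof}
Put $F=F_{f,B}$. It is bijective because it is triangular with respect to
$C\subset E_c\subset E$. It is an isometry because
$(Fl\mid Fd)=\beta(fl,\eta e)-\beta(fl,\eta e)=0$ and
\[ (Fd_1\mid Fd_2)=\beta(\eta e_1,\eta e_2)-2\cdot\tfrac12\beta(\eta e_1,\eta e_2)
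   +B(e_1,e_2)+B(e_2,e_1)=0, \]
the other cases being clear.

By \eqref{eta}, $F$ induces conjugation by $f$ on $E/C$. Hence
$[Fx,Fy]-F[x,y]\in C'$ for all $x,y\in E$. The trilinear form
\[ \Theta(x,y,z)=\big([Fx,Fy]-F[x,y]\mid Fz\big)
   =\langle Fx,Fy,Fz\rangle-\langle x,y,z\rangle \]
is alternating. It vanishes for $z\in E_c$, since $C'$ is orthogonal to $E'_c$.
An element of $C'$ that is orthogonal to $F(D)$ is zero. So $F$ is a
homomorphism if and only if $\Theta$ vanishes on $D\times D\times D$.

Write $Fd_i=\eta_i+\varphi_i+e_i$ with $\eta_i=\eta(e_i)$, and put
$S=\cyc\beta(e_1\eta_2,\eta_3)$ and $U=\beta([\eta_1,\eta_2],\eta_3)$. By
\eqref{tri} and ${}^f\tau=\tau'$,
\[ \Theta(d_1,d_2,d_3)=U+S+\cyc\varphi_3([e_1,e_2]), \]
where $\varphi_3=-\frac12\beta(\eta_3,\eta(\cdot))+B(e_3,\cdot)$. By \eqref{MC}
and the skewness of the $e_i$, we have
$\cyc\beta(\eta_3,\eta([e_1,e_2]))=2S+3U$. Therefore
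\[ \Theta(d_1,d_2,d_3)=\cyc B(e_3,[e_1,e_2])-\tfrac12U . \qedhere\]
\end{proof}

\subsection{Composition}\label{composition}
Let $f$ and $f'$ be adapted to $(E,E)$. By \eqref{eta}, $ff'$ is adapted too, and
\begin{equation}\label{etacocycle}
 \eta_{ff'}=\eta_f+{}^f\eta_{f'},\qquad\text{where }
 ({}^f\eta_{f'})({}^fd)=f\big(\eta_{f'}(d)\big).
\end{equation}
Abbreviate $\eta=\eta_f$ and $\eta'={}^f\eta_{f'}$, and put
\begin{equation}\label{zetabar}
 \bar\zeta_{f,f'}(e_1,e_2)=\tfrac12\big(\beta(\eta e_1,\eta'e_2)-\beta(\eta e_2,\eta'e_1)\big).
\end{equation}
Then
\begin{equation}\label{comp}
 F_{f,B}\,F_{f',B'}=F_{ff',B''},\qquad B''=B+{}^fB'+\bar\zeta_{f,f'}.
\end{equation}
Indeed, both sides agree modulo $C$. With $m=ff'(l)$ and $e={}^{ff'}d$, the
$C$-component of $F_{f,B}F_{f',B'}(l+c+d)$ is
\[ {}^{ff'}c-\beta\big(m+\tfrac12\eta'e,\eta'(\cdot)\big)
   -\beta\big(m+\eta'e+\tfrac12\eta e,\eta(\cdot)\big)+(B+{}^fB')(e,\cdot), \]
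and this equals
${}^{ff'}c-\beta\big(m+\frac12(\eta+\eta')e,(\eta+\eta')(\cdot)\big)+B''(e,\cdot)$.

\section{Review: Lie tori, EALAs and differential forms}\label{sec:review}

\subsection{Lie tori}\label{lietori}
Let $\Delta\ne\{0\}$ be a finite irreducible root system containing $0$, and let
$\La$ be a free abelian group of rank $n$. A {\em Lie torus\/} of type
$(\Delta,\La)$ is a Lie algebra $L=\bigoplus L_\alpha^\la$ graded by
$\ZZ\Delta\oplus\La$ with the following properties. Its supports are $\Delta$ in
$\ZZ\Delta$ and a generating set in $\La$. It is generated by the spaces
$L_\alpha=\bigoplus_\la L_\alpha^\la$ with $\alpha\neq0$, and $L_\alpha^0\ne0$
for indivisible $\alpha\neq 0$. If $\alpha\ne0$ and $L_\alpha^\la\neq0$, then
$L_\alpha^\la=ke$ and $L_{-\alpha}^{-\la}=ke'$, where $h_\alpha=[e,e']$ acts on
each $L_{\alpha'}$ by the scalar $\langle\alpha',\alpha^\vee\rangle$.

From now on $L$ is a centreless Lie torus and $\h=L_0^0$.

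A {\em quantum torus\/} with grading group $M$, a lattice, is a unital
associative algebra $A=\bigoplus_{\la\in M}A^\la$ in which each $A^\la$ is
spanned by a unit. It is a noetherian regular domain, and its units are the
nonzero homogeneous elements. Its centre $Z(A)$ is graded, and $[A,A]$ is the
sum of the non-central $A^\la$. For $\ell\ge2$ the Lie algebra
$\lsl_\ell(A)=[\gl_\ell(A),\gl_\ell(A)]$ is a centreless Lie torus with centroid
$Z(A)$, and $\gl_\ell(A)=Z(A)1_\ell\oplus\lsl_\ell(A)$. See
\cite[\S\S3, 4]{CNP2}.

\subsection{Known properties of centreless Lie tori}\label{known}
Items (a)--(d) are due to Neher \cite{N1} and Yoshii \cite{Y}, with (d) resting
on the classification of Lie tori of type A. They are collected, with further
references, in \cite[2.2]{CNP2}.

(a) The $\La$-graded invariant symmetric bilinear forms on $L$ are the multiples
of one nondegenerate form $\beta$, which we fix.

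(b) The centroid is $R=\bigoplus_{\xi\in\Xi}kt^\xi\simeq k[\Xi]$, where
$\Xi\subset\La$ is a subgroup and $t^\xi$ has degree $\xi$. The $R$-module $L$
has a homogeneous basis. It has finite rank, that is, $L$ is fgc, if and only if
$[\La:\Xi]<\infty$.

(c) For $\theta\in\Hom(\La,k)$ let $\pa_\theta$ act in degree $\la$ by
$\theta(\la)$, and let $\cD$ be the space of these derivations. Then
\[ \Der(L)=\IDer(L)\rtimes W,\qquad W=R\cD\simeq R\otimes\cD . \]
The skew elements of $W$ form the subalgebra $\SCDer(L)$ spanned by the
$t^\xi\pa_\theta$ with $\theta(\xi)=0$.

(d) If $k=\bar k$ and $L$ is not fgc, then $L\simeq\lsl_\ell(Q)$ as a graded
algebra, for a quantum torus $Q$ with grading group $\La$.

(e) The algebra $L_{\bar k}=L\otimes\bar k$ is a centreless Lie torus with
centroid $R\otimes\bar k$. For the last point, note that the components of a
homogeneous centroidal map with respect to a $k$-basis of $\bar k$ are
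centroidal maps of $L$ of the same degree.

\subsection{EALAs}\label{eala}
Call $(D,\tau)$ {\em admissible\/} if the following holds. First,
$D=\bigoplus_\xi D^\xi$ is a graded subalgebra of $\SCDer(L)$ such that
$D^0\subset\cD$ separates the points of $\La$. Second, $\tau$ is as in
\ref{setting}(iii) for the graded dual $C$ of $D$, and $\tau(D^0,D)=0$.

For such a pair the algebra $E$ of \ref{setting} is an EALA, denoted
$\EA(L,D,\tau)$. Its core is the perfect ideal $E_c=L\oplus C$. Conversely,
every EALA is isomorphic to some $\EA(L,D,\tau)$, where $L$ is its centreless
core with a suitable grading \cite[Th.~6]{N2}. (A change of $\beta$ amounts to
rescaling $\tau$.) This description is all that we need of the definition of an
EALA. Every Lie algebra isomorphism of EALAs maps core onto core
\cite[\S3]{CNPY}, so it is a lift of the map it induces on centreless cores.

The cocycle identity for $(d^0,d_1,d_2)$, $d^0\in D^0$, says that $\tau$ is
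$D^0$-invariant. Since $D^0$ separates points, it follows that
\begin{equation}\label{degzero}
 \tau(D^{\xi_1},D^{\xi_2})(D^{\xi_3})=0\quad\text{unless }\xi_1+\xi_2+\xi_3=0 .
\end{equation}

\subsection{Differential forms}\label{forms}
We identify $\cD^*$ with $\La\otimes k$. The Lie algebra $W$ acts on $R$ by
$d\cdot r=[d,r]$. Let
\[ \textstyle\Omega^p=R\otimes\bigwedge^p\cD^* \]
be the space of alternating $R$-multilinear maps $W^p\to R$. The
Chevalley--Eilenberg differential restricts to $\Omega^\bullet$, where it is
given by $\dd(t^\xi\otimes\alpha)=t^\xi\otimes\xi\wedge\alpha$. In particular
\[ \dd B(d_1,d_2,d_3)=\cyc\big(d_1\cdot B(d_2,d_3)+B(d_1,[d_2,d_3])\big)
   \qquad(B\in\Omega^2). \]
The forms in $1\otimes\bigwedge^p\cD^*$ are called {\em constant}; they are
closed. We write $\Omega^2=\Oc\oplus\On$, where $\Oc$ consists of the constant
forms and $\On$ is the sum of the components of nonzero degree.

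Let $\eps\colon R\to k$ be the coefficient of $t^0$. For admissible $(D,\tau)$
and $B\in\Omega^p$, let $\bar B$ be the restriction of $\eps\circ B$ to $D^p$.
If $p=2$ then $\bar B(d,\cdot)\in C$, for degree reasons. Since
$\eps(d\cdot r)=0$ for $d\in\SCDer(L)$, we get
\begin{equation}\label{dbar}
 \overline{\dd B}(d_1,d_2,d_3)=\cyc\bar B(d_1,[d_2,d_3]).
\end{equation}
For $B\in\Oc$, the value $\bar B(t^\xi\pa_\theta,t^{\xi'}\pa_{\theta'})$ is
$B(\pa_\theta,\pa_{\theta'})$ if $\xi+\xi'=0$, and is $0$ otherwise. Hence
\begin{equation}\label{star}
 (*)\text{ holds}\iff \bar B=0\text{ for all }B\in\Oc .
\end{equation}
Finally, $\kappa(x,y)=\sum_\xi\beta(t^{-\xi}x,y)\,t^\xi$ is the unique
$R$-bilinear form $L\times L\to R$ with $\eps\circ\kappa=\beta$. It is symmetric
and invariant.

\section{Matrices over quantum tori}\label{sec:mat}

In this section $M\subset\La_\QQ$ is a lattice containing $\La$, and $A$ is a
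quantum torus with grading group $M$ which contains $R$ as a graded central
subalgebra. The space $\cD=\Hom(M,k)$ acts on $A$ by degree derivations. The
group $T=\Hom(M,k^\times)$ acts on $A$ by graded automorphisms, hence also on
matrices over $A$ and on $\Omega^\bullet$. It has no nonzero fixed vector in
$\On$.

\subsection{The forms attached to a matrix}\label{matforms}
Let $\tr\colon\Mat_N(A)\to R$ be the matrix trace followed by the graded
projection $A\to R$. Two homogeneous units whose product is central commute, so
$\tr(xy)=\tr(yx)$. On $\Mat_N(A)\otimes\bigwedge\cD^*$ put
$\dd(x\otimes\alpha)=x\otimes\la\wedge\alpha$ for $x$ of degree $\la$. This is a
differential graded algebra, and $\tr$ is a graded trace on it with values in
$\Omega^\bullet$, commuting with $\dd$ and with $T$.

For $g,h\in\GL_N(A)$ define
\[ \gamma_g=-(\dd g)g^{-1},\qquad \omega_g=\tfrac16\tr(\gamma_g^3),\qquad
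   \zeta_{g,h}=\tfrac12\tr(\gamma_g\cdot g\gamma_hg^{-1}). \]
Thus
$\omega_g(\pa_1,\pa_2,\pa_3)=\frac12\tr\big([\gamma_g(\pa_1),\gamma_g(\pa_2)]\gamma_g(\pa_3)\big)$
for $\pa_i\in\cD$. The definitions are compatible with the inclusions
$\GL_N(A)\subset\GL_{N+1}(A)$, so they make sense on the union $\GL_\infty(A)$.

Put $\gamma=\gamma_g$ and $\gamma'=g\gamma_hg^{-1}$. Then
$\gamma_{gh}=\gamma+\gamma'$ and $\dd\gamma=-\gamma^2$. Applying the second
identity to $gh$ gives $\dd\gamma'=-\gamma\gamma'-\gamma'\gamma-\gamma'^2$,
whence $\dd\tr(\gamma\gamma')=\tr(\gamma^2\gamma'+\gamma\gamma'^2)$. Expanding
$\tr\big((\gamma+\gamma')^3\big)$ now yields
\begin{equation}\label{PW}
 \omega_{gh}=\omega_g+\omega_h+\dd\zeta_{g,h}.
\end{equation}
From $\gamma_{gh}=\gamma+\gamma'$ and $\tr(\gamma^2)=0$ we also get
\[ \zeta_{g,h}+\zeta_{gh,j}=\zeta_{h,j}+\zeta_{g,hj},\qquad
   \zeta_{g,1}=\zeta_{1,g}=\zeta_{g,g^{-1}}=0 . \]
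Consequently
\[ \cG=\{(g,B)\in\GL_\infty(A)\times\Omega^2:\dd B=\omega_g\} \]
is a group under $(g,B)(h,B')=(gh,B+B'+\zeta_{g,h})$. The group $T$ acts on it
by automorphisms. The kernel of $\cG\to\GL_\infty(A)$ is central and consists of
the closed $2$-forms.

\subsection{Two results from $K$-theory}\label{K}
Let $\EL_\infty(A)$ be the elementary subgroup of $\GL_\infty(A)$, which is
normal and perfect. Let $\St(A)$ be the Steinberg group, so that $K_2(A)$ is the
kernel of $\St(A)\to\EL_\infty(A)$. We view $A^\times$ as $\GL_1(A)$.
\begin{enumerate}
\item[(K1)] $\GL_\infty(A)=\EL_\infty(A)\cdot A^\times$. This is
\cite[Prop.~4.5]{CNP2}.
\item[(K2)] For a central variable $s$ one has
$K_2(A[s^{\pm1}])=K_2(A)\oplus\{s\}\cdot K_1(A)$, where the dot is the product
$K_1(k[s^{\pm1}])\otimes K_1(A)\to K_2(A[s^{\pm1}])$. This is the fundamental
theorem for the noetherian regular ring $A$; see \cite[\S6]{Q} and
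\cite[V.6.3, V.8.2]{W}.
\end{enumerate}
The map $g\mapsto\tr\gamma_g$ is a homomorphism which vanishes on elementary
matrices. For $0\neq u\in A^\la$ we have $\gamma_u=-\la$. So (K1) implies that
\begin{equation}\label{trconst}
 \tr\gamma_g\text{ is a constant $1$-form for every }g\in\GL_\infty(A).
\end{equation}

\begin{lemma}\label{K2}
The assignment $x_{ij}(a)\mapsto(1+aE_{ij},0)$ defines a $T$-equivariant
homomorphism $\St(A)\to\cG$. It maps $K_2(A)$ into $\Oc$.
\end{lemma}

\begin{proof}
Each Steinberg relation involves only matrices that are upper unitriangular for
a suitable ordering of the indices. For such matrices $g,h$, the forms
$\gamma_g$ and $g\gamma_hg^{-1}$ are strictly upper triangular, so $\omega_g=0$
and $\zeta_{g,h}=0$. Hence the relations hold in $\cG$. Equivariance is clear.

Let $r\colon K_2(A)\to\Omega^2$ be the restriction and let $x\in K_2(A)$. Fix
$m\in\Hom(M,\ZZ)$. Let $\iota\colon A\to A[s^{\pm1}]$ be the homomorphism that
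multiplies $A^\la$ by $s^{m(\la)}$. Following $\iota$ by the specialization
$s\mapsto a\in k^\times$ gives the element $\chi_a\in T$ with
$\chi_a(\la)=a^{m(\la)}$. By (K2), $\iota_*x=y+\{s\}\cdot z$ with $y\in K_2(A)$
and $z\in K_1(A)$. Therefore ${}^{\chi_a}x=y+\{a\}\cdot z$, and $a=1$ gives
$y=x$. Thus $a\mapsto{}^{\chi_a}x-x$ is a homomorphism $k^\times\to K_2(A)$.

Apply $r$ and take the component of degree $\xi$. We find that
$a\mapsto(a^{m(\xi)}-1)\,r(x)^\xi$ is a homomorphism. Comparing $a=4$ with $a=2$
gives $(2^{m(\xi)}-1)^2\,r(x)^\xi=0$. Since $m$ is arbitrary, $r(x)^\xi=0$ for
all $\xi\ne0$.
\end{proof}

\begin{proposition}\label{bmat}
There is a map $b\colon\GL_\infty(A)\to\On$ such that
\begin{enumerate}
\item[\rm(a)] $\dd b(g)=\omega_g$;
\item[\rm(b)] $b(g)+b(h)-b(gh)+\zeta_{g,h}$ is constant;
\item[\rm(c)] $b({}^\chi g)={}^\chi b(g)$ for $\chi\in T$;
\item[\rm(d)] $b(gu)=b(g)$ if $g\in\GL_N(A)$ and $u$ lies in $\GL_N(k)$ or in
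$A^\times1_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We represent the elements of $\cG'=\cG/\Oc$ by the pairs $(g,B)\in\cG$ with
$B\in\On$. An element fixed by $T$ then has $B=0$. Statements (a)--(c) say that
$g\mapsto(g,b(g))$ is a $T$-equivariant homomorphism $\GL_\infty(A)\to\cG'$.

Lemma~\ref{K2} provides a $T$-equivariant homomorphic section
$s_0\colon\EL_\infty(A)\to\cG'$. As $\EL_\infty(A)$ is perfect and the kernel of
$\cG'\to\GL_\infty(A)$ is central, $s_0$ is the only homomorphic section over
$\EL_\infty(A)$. Hence $s_0(geg^{-1})=\tilde gs_0(e)\tilde g^{-1}$ whenever
$\tilde g\in\cG'$ lies over $g$.

For units $u\in A^\la$ and $v\in A^\mu$ we have $\omega_u=0$, and
$\zeta_{u,v}=\frac12\la\wedge\mu$ is constant. So $s_1(u)=(u,0)$ is a
$T$-equivariant homomorphism $A^\times\to\cG'$. If $u$ also lies in
$\EL_\infty(A)$, then $\la=-\tr\gamma_u=0$. In that case $u$ is fixed by $T$, so
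$s_0(u)=(u,0)=s_1(u)$. By (K1), $eu\mapsto s_0(e)s_1(u)$ is therefore a
well-defined $T$-equivariant homomorphism on $\GL_\infty(A)$. This proves
(a)--(c).

If $u\in\GL_N(k)$, then $b(u)=0$ by (c), and $\zeta_{g,u}=0$. So
$b(gu)=b(g)$ by (b). Now let $u=a1_N$ with $0\ne a\in A^\la$. Then
${}^\chi u\in u\GL_N(k)$, so $b(u)$ is fixed by $T$ and is zero. Moreover
$\zeta_{g,u}=-\frac12\tr(\gamma_g)\wedge\la$ is constant by \eqref{trconst}.
Again (b) gives $b(gu)=b(g)$.
\end{proof}

\section{Automorphisms of centreless Lie tori}\label{sec:aut}

\subsection{The non-fgc case}\label{nonfgc}
Let $L=\lsl_\ell(Q)$ be non-fgc, so that $\h$ is the diagonal subalgebra of
$\lsl_\ell(k)$. We use the conjugacy theorem of \cite{CNP1} in the following
form, recorded in \cite[Introduction and 4.8]{CNP2}: {\em for every
$f\in\Aut(L)$ there is $g\in\GL_\ell(Q)$ with $f(\h)=\Int(g)(\h)$.}

An automorphism $\phi$ of $Q$ induces the automorphism
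$\phi_*(x)=(\phi(x_{ij}))$ of $L$. An anti-automorphism $\phi$ induces
$\phi_*(x)=-(\phi(x_{ji}))$. The next lemma follows from the conjugacy theorem
by a standard argument.

\begin{lemma}\label{autsl}
Every automorphism of a non-fgc Lie torus $\lsl_\ell(Q)$ has the form
$\Int(g)\circ\phi_*$, with $g\in\GL_\ell(Q)$ and $\phi$ an automorphism or
anti-automorphism of $Q$.
\end{lemma}

\begin{proof}
We may assume that $f(\h)=\h$. After composing with conjugation by a permutation
matrix, $f$ acts on $\h$ by a sign $e=\pm1$, with $e=1$ if $\ell=2$. It maps the
pair $E_{i,i+1}$, $E_{i+1,i}$ to $u_iE_{i,i+1}$, $u_i'E_{i+1,i}$ if $e=1$, and to
$u_iE_{i+1,i}$, $u_i'E_{i,i+1}$ if $e=-1$. Taking brackets shows that
$u_i'=u_i^{-1}$. After a diagonal conjugation we have $u_i=e$ for all $i$.

Put $Q'=Q$ if $e=1$. If $e=-1$, put $Q'=Q^{\rm op}$ and compose $f$ with the
isomorphism $L\to\lsl_\ell(Q')$, $x\mapsto-x^{\rm t}$. In both cases we obtain an
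isomorphism $L\to\lsl_\ell(Q')$ that is the identity on $\lsl_\ell(k)$. It
preserves root spaces and commutes with conjugation by $\SL_\ell(k)$. So it is
given by $aE_{ij}\mapsto\phi(a)E_{ij}$, $i\neq j$, for a single linear bijection
$\phi\colon Q\to Q'$ with $\phi(1)=1$.

If $\ell\ge3$, the relation $[aE_{12},a'E_{23}]=aa'E_{13}$ shows that $\phi$ is
multiplicative, so $f=\phi_*$. If $\ell=2$, the relation
$[[aE_{12},E_{21}],a'E_{12}]=(aa'+a'a)E_{12}$ shows that $\phi$ is a Jordan
automorphism of $Q$. A Jordan homomorphism into a domain is a homomorphism or an
anti-homomorphism \cite[Th.~2]{JR}. Accordingly, $f=\phi_*$ or
$f=\Int(E_{12}-E_{21})\circ\phi_*$.
\end{proof}

\subsection{The forms attached to an automorphism}\label{autforms}
Let $L$ again be any centreless Lie torus. The group $\Aut(L)$ acts on $R$ by
${}^fr=frf^{-1}$ and on $W\simeq\Der(L)/\IDer(L)$, hence on $\Omega^\bullet$. We
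have ${}^f(rd)={}^fr\,{}^fd$. Formula \eqref{eta}, for $d\in W$, defines an
$R$-linear map $\eta_f\colon W\to L$, and \eqref{etacocycle} holds. Define
$\omega_f\in\Omega^3$ and $\zeta_{f,f'}\in\Omega^2$ by
\begin{align*}
 \omega_f(d_1,d_2,d_3)&=\tfrac12\,\kappa([\eta d_1,\eta d_2],\eta d_3),\\
 \zeta_{f,f'}(d_1,d_2)&=\tfrac12\big(\kappa(\eta d_1,\eta'd_2)-\kappa(\eta d_2,\eta'd_1)\big),
\end{align*}
where $\eta=\eta_f$ and $\eta'={}^f\eta_{f'}$. This notation agrees with
\eqref{zetabar}.

\begin{theorem}\label{structure}
Let $L$ be a centreless Lie torus over $k$.
\begin{enumerate}
\item[\rm(a)] For every $f\in\Aut(L)$ there is a unique
$w=\rho(f)\in\GL(\La_\QQ)$ with ${}^f\pa_\theta=\pa_{\theta\circ w^{-1}}$ for
all $\theta$. It stabilizes $\Xi$ and a lattice of full rank, and
${}^ft^\xi\in k^\times t^{w\xi}$. The map $\rho$ is a homomorphism.
\item[\rm(b)] Every automorphism of $L$ preserves $\beta$.
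\item[\rm(c)] There is a map $b\colon\Aut(L)\to\Omega^2$ such that
$\dd b(f)=\omega_f$ for all $f$, and such that
\[ z(f,f')=b(f)+{}^fb(f')-b(ff')+\zeta_{f,f'} \]
is constant for all $f,f'\in G=\ker\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Once $w$ exists, it is clearly unique and multiplicative in $f$. In Steps 1--3
we assume that $k=\bar k$. Steps 1 and 2 prove (a) and (b). They also produce an
algebra $A$ as in \S\ref{sec:mat}, a Lie homomorphism $j\colon L\to\gl_N(A)$ and
a scalar $a\in k^\times$. To each $f$ they attach a pair $(g,\phi)$, with
$g\in\GL_N(A)$ and $\phi$ an automorphism or anti-automorphism of $A$, such that
\begin{equation}\label{compare}
 \kappa(x,y)=a\tr\big(j(x)j(y)\big),\qquad
 j\circ\eta_f=\gamma_g-\nu_g1_N\ \text{ on }\cD .
\end{equation}
Here $\nu_g=\frac1N\tr\gamma_g$, which is constant by \eqref{trconst}.

\smallskip
{\em Step 1: $L$ is fgc.} Let $M=\frac1m\Xi$ with $m=[\La:\Xi]$, and let
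$A=k[M]\supset R$. The automorphism $f$ permutes the units of $R$, so
${}^ft^\xi=\chi(\xi)t^{w\xi}$ for some $w\in\GL(\Xi)=\GL(M)$ and some character
$\chi$ of $\Xi$. As $k=\bar k$, the character extends to $M$. This extends the
action of $f$ on $R$ to an automorphism $\phi$ of $A$, and
$\phi\,\pa_{\theta\circ w}\,\phi^{-1}=\pa_\theta$.

Choose an $R$-basis $l_1,\dots,l_N$ of $L$ with $l_i$ of degree $\la_i$. The
elements $l_i\otimes t^{-\la_i}$ identify $L\otimes_RA$ with $A^N$. They have
degree $0$, so the degree derivations act coordinatewise. The map $f\otimes\phi$
is $\phi$-semilinear. It therefore equals $g\circ\phi$, where $g\in\GL_N(A)$ and
$\phi$ acts coordinatewise. Hence
\[ (f\otimes\phi)\,\pa_{\theta\circ w}\,(f\otimes\phi)^{-1}
   =g\,\pa_\theta\,g^{-1}=\pa_\theta+\gamma_g(\pa_\theta). \]
So the derivation $f\pa_{\theta\circ w}f^{-1}-\pa_\theta$ of $L$ is $R$-linear.
Since $\Xi$ has finite index, $W$ acts faithfully on $R$. By \ref{known}(c),
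every $R$-linear derivation is thus inner. This proves (a), and it gives
$j\circ\eta_f=\gamma_g$ for $j=\ad\otimes1$. As $L$ is perfect,
$\tr\circ j=0$, so $\nu_g=0$.

The Killing form $K(x,y)=\Tr_R(\ad x\ad y)=\tr(j(x)j(y))$ is $R$-bilinear,
graded, symmetric and invariant, and $K(h_\alpha,h_\alpha)$ is a positive
integer. By \ref{known}(a), $\beta=a\,\eps\circ K$ for some $a\in k^\times$, so
$\kappa=aK$. Now $K(fx,fy)={}^fK(x,y)$ and $\eps({}^fr)=\eps(r)$. This proves
(b).

Suppose that $f\in G$. Then $\phi\in T$, and $\phi$ is determined by $f$ up to an
element $\chi'\in T$ that is trivial on $\Xi$. The map $1\otimes\chi'$ multiplies
each of our basis vectors by a scalar. Hence $g$ is determined up to right
multiplication by an element of $\GL_N(k)$.

\smallskip
{\em Step 2: $L$ is not fgc.} Write $L=\lsl_\ell(Q)$. Take $M=\La$, $A=Q$,
$N=\ell$, and let $j$ be the inclusion. By \ref{known}(a),
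$\kappa(x,y)=a\tr(xy)$ for some $a\in k^\times$. Write $f=\Int(g)\circ\phi_*$ as
in Lemma~\ref{autsl}. Since $\phi$ permutes the units of $Q$, there is
$w\in\GL(\La)$ with $\phi(Q^\la)=Q^{w\la}$. Then
\[ f\,\pa_{\theta\circ w}\,f^{-1}=\Int(g)\,\pa_\theta\,\Int(g)^{-1}
   =\pa_\theta+\ad\gamma_g(\pa_\theta), \]
and $\gamma_g-\nu_g1_\ell$ takes values in $\ker\tr=L$. Also ${}^fr=\phi(r)$ for
$r\in R$. This proves (a) and \eqref{compare}. Both $\Int(g)$ and $\phi_*$
preserve $\eps(\tr(xy))$, which proves (b).

Suppose that $f\in G$, so $w=1$. If $\phi$ were an anti-automorphism, then
$uv=qvu$ for homogeneous units $u,v$ would imply $vu=quv$. Then $q^2=1$, so
$2\La\subset\Xi$ and $L$ would be fgc. Hence $\phi\in T$. If $(g_1,\phi_1)$ is a
second pair for $f$, then $g^{-1}g_1$ centralizes $\lsl_\ell(k)$. So $g$ is
determined up to right multiplication by an element of $A^\times1_N$.

\smallskip
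{\em Step 3: proof of {\rm(c)}.} Choose a pair $(g,\phi)$ for each $f$ and put
$b(f)=a\,b(g)$, with $b(g)$ from Proposition~\ref{bmat}. By \eqref{compare},
$\omega_f=a\,\omega_g$, because the central term $\nu_g1_N$ does not contribute
to $\tr([x,y]z)$. Hence $\dd b(f)=\omega_f$.

For $f\in G$, Proposition~\ref{bmat}(d) shows that $b(f)$ does not depend on the
pair. In both cases $j(fx)=g\,{}^\phi j(x)\,g^{-1}$, and $f$ acts on $\Omega^2$ as
$\phi\in T$ does. If $f'\in G$ has the pair $(g',\phi')$, then
$(g\cdot{}^\phi g',\phi\phi')$ is a pair for $ff'$, and \eqref{compare} gives
\[ \zeta_{f,f'}=a\,\zeta_{g,{}^\phi g'}-\tfrac12aN\,\nu_g\wedge\nu_{g'} . \]
The last term is constant. So $z(f,f')$ is constant by
Proposition~\ref{bmat}(b),(c).

\smallskip
{\em Step 4: arbitrary $k$.} The decomposition \ref{known}(c) is compatible with
extension of scalars to $\bar k$. Hence so are ${}^fd$, $\eta_f$, $\omega_f$ and
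$\zeta_{f,f'}$. Statements (a) and (b) thus follow from the case of
$L_{\bar k}$. Choose a $k$-linear retraction $\pi\colon\bar k\to k$. The map
$1\otimes\pi\colon\Omega^\bullet\otimes\bar k\to\Omega^\bullet$ is the identity
on $\Omega^\bullet$. It commutes with $\dd$ and with $\Aut(L)$, and it preserves
constant forms. Hence $f\mapsto(1\otimes\pi)\,b(f\otimes1)$ satisfies (c).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first prove a version of part (a) for isomorphisms. For $w\in\GL(\La_\QQ)$
with $w\Xi=\Xi$, the map
$t^\xi\pa_\theta\mapsto t^{w\xi}\pa_{\theta\circ w^{-1}}$ is an automorphism of
$W$. It carries an admissible pair $(D,\tau)$ to an admissible pair
$(wD,w\tau)$.

\begin{theorem}\label{iso}
Let $E=\EA(L,D,\tau)$ and $E'=\EA(L,D',\tau')$. Let $f\in\Aut(L)$ and
$w=\rho(f)$. Then $f$ lifts to an isomorphism $E\to E'$ if and only if $D'=wD$
and $w\tau-\tau'$ is a coboundary.
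\end{theorem}

\begin{proof}
By Theorem~\ref{structure}(a), the action of $f$ on $W$ is the composite of $w$
and of a map multiplying $t^\xi\cD$ by $\chi(\xi)$, for a character $\chi$ of
$\Xi$. The latter map preserves $D$, and it preserves $\tau$ by \eqref{degzero}.
Hence ${}^fD=wD$ and ${}^f\tau=w\tau$.

Put $E''=\EA(L,wD,w\tau)$. For $l\in L$, the linear form
$\beta(l,\eta_f(\cdot))$ vanishes on $t^\xi\cD$ for almost all $\xi$, since
$\eta_f$ is $R$-linear and $\dim\cD<\infty$. Together with
Theorem~\ref{structure}(b), this shows that $f$ is adapted to $(E,E'')$. By
Theorem~\ref{structure}(c), \eqref{dbar} and Proposition~\ref{lift}, the map
$F_{f,\overline{b(f)}}\colon E\to E''$ is a lift of $f$.

Thus $f$ lifts to $E\to E'$ if and only if the identity lifts to $E''\to E'$. By
\eqref{necessary} and Lemma~\ref{kernel}, this happens if and only if $D'=wD$ and
$w\tau-\tau'$ is a coboundary.
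\end{proof}

\subsection{Proof of the Main Theorem}
(a) This is Theorem~\ref{iso} for $E'=E$, combined with Lemma~\ref{kernel}.

\smallskip
(b) The first assertion follows from (a). Let $L=\lsl_\ell(Q)$ and
$g\in\GL_\ell(Q)$. Then $\Int(g)$ is $R$-linear and conjugates $\pa_\theta$ into
$\pa_\theta+\ad\gamma_g(\pa_\theta)$. The last summand is inner because
$\gl_\ell(Q)=R1_\ell\oplus L$. So $\Int(g)$ acts trivially on $\Der(L)/\IDer(L)$.
This property does not refer to a grading. Hence $\Int(g)\in G$ for every Lie
torus structure on the Lie algebra $L$. By \ref{eala}, it lifts to every EALA with
centreless core $L$.

\smallskip
(c) By Theorem~\ref{structure}(a),(b), we have $\eps({}^fr)=\eps(r)$ and
$\kappa(fx,fy)={}^f\kappa(x,y)$. With \eqref{etacocycle} this gives
\[ \zeta_{f,f'}+\zeta_{ff',f''}={}^f\zeta_{f',f''}+\zeta_{f,f'f''}. \]
So $z$ is a $2$-cocycle of $G$ with values in $\Oc=\bigwedge^2(\La\otimes k)$, on
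which $G$ acts trivially. The corresponding central extension is
\begin{gather*}
 \widehat G=\{(f,B):f\in G,\ B\in b(f)+\Oc\},\\
 (f,B)(f',B')=(ff',B+{}^fB'+\zeta_{f,f'}).
\end{gather*}
Every $f\in G$ is adapted to $(E,E)$, and $\dd B=\omega_f$ for
$(f,B)\in\widehat G$. By Proposition~\ref{lift} and \eqref{comp},
$(f,B)\mapsto F_{f,\bar B}$ is a homomorphism $\widehat G\to\Aut(E)$ with the
required properties.

\smallskip
(d) If $(*)$ holds, then $\Oc$ acts trivially on $E$ by \eqref{star}. The action
of $\widehat G$ then factors through $G$, so the sequence splits over $G$.

For the converse, let $P\subset G$ consist of the $R$-linear $f$ which fix $\h$
pointwise and satisfy $\eta_f(\cD)\subset\h$. By \eqref{etacocycle}, $P$ is a
subgroup on which $f\mapsto\eta_f$ is additive. For $f,f'\in P$ we have
$\omega_f=0$, so $F_{f,0}$ is a lift of $f$. Moreover
$\zeta_{f',f}=-\zeta_{f,f'}$ and $\eta_{(f,f')}=0$. Hence \eqref{comp} gives
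\begin{equation}\label{commutator}
 (F_{f,0},F_{f',0})=F_{(f,f'),\,2\bar\zeta_{f,f'}} .
\end{equation}
The maps $F_{f,0}$ act trivially on $C$ and on $E/E_c$, so they commute with the
abelian group of all $\Phi_\varphi$. Thus \eqref{commutator} is the commutator of
{\em any\/} two lifts of $f$ and $f'$.

We claim that, for all $\la,\mu$ in a subgroup of finite index in $\La$, there are
$f_i,f_i'\in P$ and $h_i\in\h$, $1\le i\le p$, such that
\begin{equation}\label{claim}
\begin{gathered}
 \eta_{f_i}(\pa_\theta)=-\theta(\la)h_i,\qquad
 \eta_{f_i'}(\pa_\theta)=-\theta(\mu)h_i,\\
 \textstyle\prod_i(f_i,f_i')=1,\qquad \sum_i\beta(h_i,h_i)\neq0 .
\end{gathered}
\end{equation}

Suppose $L$ is fgc and $\la,\mu\in\Xi$. Take $p=1$ and $h_1=h_\alpha$ for some
root $\alpha\ne0$. Let $f_1$ act on $L_{\alpha'}$ by
$t^{\langle\alpha',\alpha^\vee\rangle\la}$, and define $f_1'$ in the same way
with $\mu$. These automorphisms commute, and $\beta(h_1,h_1)\ne0$ by Step~1 of
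the proof of Theorem~\ref{structure}. So \eqref{claim} holds.

Suppose $L$ is not fgc, and write $L_{\bar k}=\lsl_\ell(Q)$. Fix $i\neq j$. For
$\la\in\La$, the pair $e,e'\in L$ of \ref{lietori} for the position $(i,j)$ and
the degree $\la$ has the form $e=uE_{ij}$, $e'=u^{-1}E_{ji}$, with
$u\in Q^\la$. Put
\[ n^\la=\exp(\ad e)\exp(-\ad e')\exp(\ad e)\in\Aut(L). \]
Over $\bar k$, the automorphism $f_{ij}^\la=n^\la(n^0)^{-1}$ is conjugation by a
diagonal matrix with entries $v$ and $v^{-1}$ in positions $i$ and $j$, and $1$
elsewhere, where $0\neq v\in Q^\la$. So $f_{ij}^\la\in P$, and its map $\eta$ is
$\pa_\theta\mapsto-\theta(\la)(E_{ii}-E_{jj})$. Let $q\in\bar k^\times$ be the
commutator of a unit of degree $\la$ and a unit of degree $\mu$. Then
$(f_{ij}^\la,f_{ij}^\mu)$ is conjugation by the diagonal matrix with entry $q$ in
both positions $i$ and $j$, and $1$ elsewhere. Let $(i,j)$ run through
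$(1,2),(2,3),\dots,(\ell,1)$. The product of these $\ell$ commutators is
$\Int(q^21_\ell)=1$, and $\sum\beta(h_i,h_i)=2\ell a\neq0$. This proves the
claim.

By \eqref{commutator}, \eqref{claim} and \eqref{comp}, the product of the
commutators of any lifts of $f_i$ and $f_i'$ is $F_{1,\bar B}$, where
\[ B=\textstyle\big(\sum_i\beta(h_i,h_i)\big)\,\la\wedge\mu . \]
If the sequence splits over $G$, this product is the identity, so
$\overline{\la\wedge\mu}=0$. These forms $\la\wedge\mu$ span $\Oc$. Hence $(*)$
holds by \eqref{star}.

Finally, let $D\supset\cD$. If $n\ge2$, then $(*)$ fails for $\xi=0$, so the
sequence does not split. If $n\le1$, then $D=\cD$, $\tau=0$ and
$\Omega^2=\Omega^3=0$. In this case $f\mapsto F_{f,0}$ is a splitting on all of
$\Aut(L)$, by Proposition~\ref{lift} and \eqref{comp}. \qed

\medskip
We have just seen that every automorphism lifts if $n\le1$, when $(\cD,0)$ is the
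only admissible pair. The next result shows how far part (b) extends in higher
nullity.

\begin{proposition}\label{universal}
Let $n\ge2$, $f\in\Aut(L)$ and $w=\rho(f)$. Then $f$ lifts to $\EA(L,D,\tau)$ for
all admissible pairs $(D,\tau)$ if and only if the following holds.
\begin{enumerate}
\item[\rm(a)] For $k\ne\QQ$: either $w=1$, or $w=-1$ and $\Xi=0$.
\item[\rm(b)] For $k=\QQ$: $w\xi=\xi$ and $(w-1)\La_\QQ\subset\QQ\xi$ for every
nonzero $\xi\in\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $f$ always lifts. Let $0\ne\xi\in\Xi$, and let
$0\neq\theta\in\Hom(\La,\QQ)$ with $\theta(\xi)=0$. The derivations
$d_i=t^{i\xi}\pa_\theta$ commute. Put
$D=\cD\oplus kd_1\oplus kd_2\oplus kd_{-3}$. Let $\tau$ be the alternating
trilinear form with $\tau(\cD,D)=0$ and $\tau(d_1,d_2)(d_{-3})=1$. It is a
cocycle because $1+2-3=0$, so $(D,\tau)$ is admissible.

From $wD=D$ we get $w\xi=\xi$ and $\theta\circ w^{-1}=c\theta$ for some
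$c\in\QQ^\times$. Then $w\tau=c^{-3}\tau$. Every coboundary vanishes on the
commuting triple $(d_1,d_2,d_{-3})$, so $c=1$. As $\theta$ was arbitrary,
$(w-1)\La_\QQ\subset\QQ\xi$. Thus the condition in (b) is necessary over any
field.

For $k=\QQ$ it is also sufficient. Indeed, every admissible pair then has
$D^0=\cD$, the map $w$ fixes $D^\xi$ pointwise for $\xi\ne0$, and
$\tau(D^0,D)=0$.

Now let $c\in k\setminus\QQ$, and let $\la,\mu\in\La$ be linearly independent.
For $i=1,2,3$, the line $k(\la+ic\mu)\subset\cD^*$ meets $\La$ only in $0$. So
its annihilator in $\cD$, with $\tau=0$, is admissible. Hence $w$ stabilizes
three distinct lines in the plane $k\la+k\mu$, and is a scalar on this plane. It
follows that $w$ is a scalar. Since $w$ stabilizes a lattice, $w=\pm1$. If
$\Xi\neq0$, then $w=1$ by the first part of the proof. Conversely, if $\Xi=0$,
then every admissible pair has $D\subset\cD$ and $\tau=0$, so it is fixed by
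$-1$.
\end{proof}

\begin{example}
Let $L=\lsl_\ell(Q)$ be non-fgc, and let $q\colon\La\times\La\to k^\times$ be the
commutator pairing of the homogeneous units of $Q$. Then
\[ \rho(\Aut(L))=\{w\in\GL(\La):q\circ(w\times w)=q^{\pm1}\}. \]
The inclusion $\subset$ follows from Lemma~\ref{autsl}. Conversely, the
presentation of $Q$ by generators and commutation relations realizes each such
$w$ by an automorphism or anti-automorphism of $Q$. In particular, $-1$ is always
realized. If $Z(Q)\ne k$, the corresponding automorphism of $L$ lifts to
$\EA(L,\cD,0)$, but not to $\EA(L,\cD\oplus kt^\xi\pa_\theta,0)$, where
$\xi\ne0$, $\theta\neq0$ and $\theta(\xi)=0$.
\end{example}

\begin{remark}
Condition $(*)$ forces $\dim D^0\le1$. So the sequence of the Main Theorem never
splits when $\dim D^0\ge2$. If $(*)$ holds and $n\ge2$, we have split it over $G$
only. We do not decide whether it then splits over all of $\rho^{-1}(\Gamma_E)$.
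\end{remark}

\end{document}
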